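\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\setminus}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bd}{\mathrm{Bd}}

\begin{document}

\title[Self-covering arcs and pointwise-recurrent maps]
{Self-covering arcs and pointwise-recurrent maps of generalized dendrites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Blokh's theorem that a pointwise-recurrent map of
a uniquely arcwise connected, locally arcwise connected space has only
periodic cutpoints, and that its non-periodic endpoints lie in topological
weak adding machines. The arc from a cutpoint to its image covers itself,
and this reduces the problem to increasing maps of an interval. We also
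show by examples that three clauses of the original statement need an
additional hypothesis, and we prove them in corrected form.
\end{abstract}

\maketitle

\section{Introduction and the main results}\label{s:intro}

In dimension one, recurrence tends to force periodicity. On the interval
every recurrent point is a limit of periodic points \cite{sha64, ch80}, and
if all points are recurrent then the second iterate is the identity. Blokh
\cite{blo15} found the form that the latter fact takes on tree-like spaces
which need be neither compact nor metrizable. Our purpose is to give a
simpler proof of his theorem. We start with the terminology. All spaces are
Hausdorff, and $X$ has more than one point.

\begin{dfn}[Generalized dendrites]
An \emph{arc} is a space homeomorphic to $[0,1]$. We call $X$
\emph{uniquely arcwise connected} if any two distinct points $a,b$ are the
ends of exactly one arc $[a,b]$. We order this arc from $a$ to $b$, use
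$(a,b)$, $[a,b)$, $(a,b]$ in the usual way, and put $[a,a]=\{a\}$. If,
in addition, the arcwise connected open sets form a base, then $X$ is a
\emph{generalized dendrite}. A compact metrizable generalized dendrite is
a \emph{dendrite}, and one which is a finite union of arcs is a
\emph{finite tree}.
\end{dfn}

\begin{dfn}[Branches and types of points]
A point $c$ is an \emph{endpoint}, a \emph{cutpoint} or a
\emph{branchpoint} if $X\sm\{c\}$ has, respectively, exactly one, at least
two or at least three components. The path components of $X\sm\{c\}$ are
the \emph{branches at $c$}. Counting branches instead of components, we get
\emph{arc cutpoints} and \emph{arc branchpoints}. We say that $X$ \emph{has
the branch topology} if its branches form a subbase of its topology.
\end{dfn}

In a generalized dendrite the branches at $c$ are open. Hence they are the
components of $X\sm\{c\}$, and the prefix ``arc'' can be dropped.

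\begin{dfn}[Recurrence]
A point $x$ is \emph{recurrent} for $f:X\to X$ if each neighborhood of $x$
contains $f^n(x)$ for some $n\ge1$. If this holds for all $x$, then $f$ is
\emph{pointwise-recurrent}. We write $F_n=\{x:f^n(x)=x\}$ and
$D_n=F_1\cup\dots\cup F_n$. A set $B$ is \emph{fully invariant} if
$f^{-1}(B)=B$.
\end{dfn}

For homeomorphisms of continua, the periodicity of recurrent cutpoints is a
classical subject, see \cite{got44}. Without invertibility,
pointwise-recurrent maps were described by Mai \cite{mai05} on graphs and
by Yu, Wang and Shi \cite{yws22} on quasi-graphs. Naghmouchi \cite{nag13}
treated dendrites with countably many endpoints or with a discrete set of
branchpoints, using periodic point theorems of Mai and Shi \cite{ms09} and
results on monotone maps. The only earlier proof we know for all
generalized dendrites is that of \cite{blo15}. To state the result we need
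two more notions from that paper.

\begin{dfn}[Adding machines]
Let $m_0<m_1<\cdots$ be positive integers with $m_i\mid m_{i+1}$. Let $H$
be the compact group $\varprojlim \Z/m_i\Z$ and let $\tau(h)=h+1$. Suppose
that for each $i$ we have pairwise disjoint sets $T_i^j\subset X$, indexed
by $j$ modulo $m_i$, such that
\[
f(T_i^j)\subset T_i^{j+1},\qquad T_{i+1}^j\subset T_i^j .
\]
Then $K=\bigcap_i\bigcup_jT_i^j$ is a \emph{weak adding machine}. Its
\emph{coding} $\psi:K\to H$ is defined by $\psi(y)=(j_i)$ for
$y\in\bigcap_iT_i^{j_i}$, and satisfies $\psi\circ f=\tau\circ\psi$. We
call $K$ \emph{full} if $\psi$ is onto, a \emph{topological weak adding
machine} if $\psi$ is continuous and one-to-one, and a \emph{topological
adding machine} if $\psi$ is a homeomorphism onto $H$.
\end{dfn}

\begin{dfn}[Ray completeness]
A generalized dendrite $X$ is \emph{ray complete} if every embedding
$r:[0,\infty)\to X$ has a limit at infinity.
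\end{dfn}

A compact generalized dendrite is ray complete and has the branch topology
(Lemma~\ref{l:compact}).

\begin{thm}\label{t:main}
Let $f$ be a continuous self-map of a generalized dendrite $X$. If $f$ is
pointwise-recurrent, then every cutpoint is periodic. Conversely, if every
cutpoint is periodic, then every point is recurrent in the topology
generated by the branches; in particular, $f$ is pointwise-recurrent if $X$
has the branch topology. Periodicity of all cutpoints also implies the
following.
\begin{enumerate}
\item $f$ is one-to-one, and the cutpoints form a fully invariant set.
\item All $F_n$ and $D_n$ are closed and arcwise connected.
\item Each non-periodic endpoint lies in a topological weak adding machine
$K$ and is the limit of a sequence of branchpoints.
\item If $X$ is ray complete, then $K$ is full, so its coding is a
continuous bijection. If $X$ also has the branch topology (e.g., if $X$ is
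compact), then $K$ is a topological adding machine. If $X$ is a finite
tree, then some iterate of $f$ is the identity.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.18]{blo15} with three corrections. There the
converse is asserted without the branch topology, and so is the claim in
(4) about topological adding machines. Also, the last claim is made for
``trees'', defined as dendrites with finitely many branchpoints. In that
generality all three claims are false, as the next examples show. The first
example refines the topology in the well-known adding machine on the Gehman
dendrite (cf.\ \cite{em01}).

\begin{example}[Finer topologies on the Gehman dendrite]
Let $T$ be the binary tree whose vertices are the residue classes modulo
$2^i$, $i\ge0$, each joined by an edge to its two halves. Adjoining its
space of ends $H=\varprojlim\Z/2^i\Z$ gives the Gehman dendrite
$G=T\cup H$. Addition of $1$, extended linearly over the edges, is a
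homeomorphism $f$ of $G$ whose set of periodic points is $T$.

Given a subgroup $\Gamma\subset H$, let $X_\Gamma$ be $G$ with the finer
topology in which the sets $T\cup(h+\Gamma)$, $h\in H$, are also open.
Their intersections with connected open subsets of $G$ form a base. An arc
of $G$ has at most two points in $H$ and so keeps its topology, while a
finer topology creates no new arcs. The basic sets are arcwise connected,
since only endpoints have been removed from arcwise connected sets. Thus
$X_\Gamma$ is a generalized dendrite whose set of cutpoints is $T$. It is
ray complete because each ray lies in an arc of $G$. As $f$ permutes the
new open sets, it is a homeomorphism of $X_\Gamma$.

(a) Let $\Gamma=\{0\}$. All cutpoints are periodic, but a point $h\in H$
never returns to its neighborhood $T\cup\{h\}$.

(b) Let $\Gamma=\Z$. Then $h+2^i\to h$ in $X_\Gamma$, so $f$ is
pointwise-recurrent. The orbit of a point $h\in H$ lies in the countable
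closed set $h+\Z$. A topological adding machine is uncountable and each of
its orbits is dense in it, so the non-periodic endpoint $h$ belongs to none.
\end{example}

\begin{example}[An infinite star]
Join countably many segments, of lengths tending to zero, at a common end,
and permute them linearly in cycles of lengths $1,2,3,\dots$. This dendrite
has one branchpoint and all its points are periodic, but no iterate of the
map is the identity.
\end{example}

The main part of Theorem~\ref{t:main} is its first assertion. In
\cite{blo15} it is obtained by truncating iterates with retractions onto
finite trees, finding periodic points of the truncations, proving that the
periodic points form an arcwise connected set, and then studying the
complement of that set. We work on the single arc $[x,f(x)]$, where $x$ is
a cutpoint. This arc covers itself (Lemma~\ref{l:key}), so an iterate of
$f$ has an increasing right inverse on it (Lemmas~\ref{l:inverse}
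and~\ref{l:cover}). A second application of the same lemmas shows that the
right inverse is the identity (Lemma~\ref{l:rigid}). The only fixed point
theorem needed here is the one for increasing maps of an interval.

Several ingredients are borrowed. Definition~\ref{d:return} and
Property~A below are from \cite{blo15}. The first half of the proof of
Lemma~\ref{l:key} adapts an argument from \cite[Lemma 3.5]{blo15}. The
first exit time in its second half appears in \cite[Corollary 2.12]{blo15},
where it is used to cover the hull of three points. Order-preserving
coverings are a familiar source of periodic points (see, e.g.,
\cite{ar08}), and the fixed point argument in Lemma~\ref{l:cover} is that
of Knaster and Tarski \cite{tar55}. Injectivity is proved as in
\cite{nag13, blo15}, and the adding machines come from a variant of the
construction in \cite{blo15}.

\section{Right inverses on uniquely arcwise connected spaces}\label{s:arcs}

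In the rest of the paper $X$ is uniquely arcwise connected and $f:X\to X$
is \emph{continuous on arcs}, that is, its restriction to each arc is
continuous. An \emph{iterate} is a map $f^n$ with $n\ge1$; iterates are not
assumed to be continuous on arcs.

We use the standard fact that a path in a Hausdorff space with distinct
ends contains an arc with the same ends (see \cite[Chapter 3]{hy88}). Thus
every path in $X$ from $a$ to $b$ contains $[a,b]$. A set is arcwise
connected exactly when it contains $[a,b]$ together with $a$ and $b$; for
brevity we call such sets \emph{convex}. Two points $a,b\ne c$ lie in the
same branch at $c$ if and only if $c\notin[a,b]$. In particular, the arc
cutpoints are the points which lie in some $(a,b)$.

The right inverses in the next two lemmas may be discontinuous.

\begin{lem}\label{l:inverse}
For any iterate $g$ and any $a,b\in X$ there is a strictly increasing map
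$\sigma:[g(a),g(b)]\to[a,b]$ with $g\circ\sigma=\id$. In particular,
$g([a,b])\supset[g(a),g(b)]$.
\end{lem}

\begin{proof}
Such right inverses can be composed, so we may assume that $g=f$. The path
$f|_{[a,b]}$ passes through every $y\in[f(a),f(b)]$. Let $\sigma(y)$ be the
first point of $[a,b]$ which maps to $y$. If $y<y'$, then
$y\in[f(a),y']\subset f([a,\sigma(y')])$, and so $\sigma(y)<\sigma(y')$.
\end{proof}

\begin{lem}\label{l:cover}
Let $g$ be an iterate and let $I=[a,b]$ satisfy $I\subset g(I)$. Then there
is a strictly increasing map $\sigma:I\to I$ with $g^2\circ\sigma=\id$, and
$I$ contains a periodic point.
\end{lem}

\begin{proof}
Choose $a',b'\in I$ with $g(a')=a$ and $g(b')=b$. By Lemma~\ref{l:inverse},
$g$ has a right inverse $\rho:I\to[a',b']\subset I$ which is strictly
increasing or strictly decreasing in the order of $I$. Put $\sigma=\rho^2$.

Let $q=\sup\{y\in I:y\le\sigma(y)\}$. Since $\sigma(q)$ is an upper bound
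of this set, $q\le\sigma(q)$. Then $\sigma(q)$ belongs to the set, so
$\sigma(q)=q$ and $g^2(q)=q$.
\end{proof}

The following standard facts serve only to show that compact spaces
satisfy the additional hypotheses in Theorem~\ref{t:main}.

\begin{lem}\label{l:compact}
A locally compact generalized dendrite has the branch topology. A compact
one is ray complete.
\end{lem}

\begin{proof}
Let $O$ be an open neighborhood of $x$ with compact closure. For each
$b\in\bd(O)$ choose $c_b\in(x,b)$, and let $U_b\ni x$ and $V_b\ni b$ be
branches at $c_b$. Finitely many $V_b$ cover $\bd(O)$. The intersection of
the corresponding $U_b$ is convex, contains $x$ and misses $\bd(O)$, so it
lies in $O$.

Suppose that a ray has two cluster points $y\ne z$ at infinity, and take
$c\in(y,z)$. A tail of the ray misses $c$ and so lies in one branch at $c$.
This is impossible, as $y$ and $z$ lie in different open branches. Hence in
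a compact space the ray converges.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

As in \cite{blo15}, we use recurrence only with respect to branches.

\begin{dfn}[Returning maps]\label{d:return}
The map $f$ is \emph{returning} if for every iterate $g$, every branch $U$
and every $x\in U$ there is $n\ge1$ with $g^n(x)\in U$.
\end{dfn}

In the language of \cite{blo15}, all points totally return to path
components. Applying the definition to high powers of $g$, we see that
$g^n(x)\in U$ for infinitely many $n$. We also have the following.

\smallskip
\noindent\textbf{Property A.} \emph{If $f$ is returning, $g$ is an iterate
and $g(x)=g(q)=q$, then $x=q$.}
\smallskip

Indeed, otherwise take $c\in(x,q)$; under $g$, the point $x$ never returns
to its branch at $c$.

\begin{lem}\label{l:key}
Let $f$ be returning, $g$ an iterate, $x$ an arc cutpoint and $I=[x,g(x)]$.
Then $I\subset g^k(I)$ for some $k\ge1$.
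\end{lem}

\begin{proof}
Write $x_i=g^i(x)$. We may assume that $x_1\ne x$. Let $V$ be the branch at
$x$ containing $x_1$, and let $W$ be another branch at $x$.

Suppose that $x_i\in V$ for all $i\ge1$. Take $y\in W$ and $n\ge1$ with
$g^n(y)\in W$. Then $x\in(g^n(y),x_n)$, so by Lemma~\ref{l:inverse} we have
$x=g^n(z)$ for some $z\in(y,x)\subset W$. After time $n$ the $g$-orbit of
$z$ stays in $V$. Thus it visits $W$ only finitely often, a contradiction.

So there is a least $k\ge2$ with $x_k\notin V$. As $x_1,x_{k-1}\in V$, the
point $x$ belongs to both $[x_{k-1},x_k]$ and $[x_1,x_k]$. By
Lemma~\ref{l:inverse},
\[
g^{k-1}(I)\supset[x_{k-1},x_k]\supset[x,x_{k-1}]
\quad\text{and}\quad
g([x,x_{k-1}])\supset[x_1,x_k]\supset I. \qedhere
\]
\end{proof}

\begin{lem}\label{l:rigid}
Let $f$ be returning, $g$ an iterate, and $\sigma:[a,b]\to[a,b]$ a strictly
increasing map with $g\circ\sigma=\id$. Then $g$ is the identity on
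$[a,b]$.
\end{lem}

\begin{proof}
Let $y\in(a,b)$. Then $\sigma(y)\in(a,b)$ is an arc cutpoint which $g$ maps
to $y$. By Lemmas~\ref{l:key} and~\ref{l:cover}, there is a periodic point
$q\in[\sigma(y),y]$, say $g^m(q)=q$. Since also $g^m(\sigma^m(q))=q$,
Property~A gives $\sigma^m(q)=q$. As $\sigma$ is increasing,
$\sigma(q)=q$.

If $y\ne q$, then $y$ and $\sigma(y)$ lie strictly on the same side of $q$,
contrary to $q\in[\sigma(y),y]$. So $\sigma$ fixes every $y\in(a,b)$. Being
increasing, it fixes $a$ and $b$ too. Hence $g=\id$ on $[a,b]$.
\end{proof}

We now prove a theorem for maps continuous on arcs. It contains
\cite[Theorem 3.6]{blo15}, with ``tree'' understood as ``finite tree''.

\begin{thm}\label{t:general}
Let $X$ be uniquely arcwise connected and let $f:X\to X$ be continuous on
arcs. Then $f$ is returning if and only if every arc cutpoint is periodic.
Such a map has the following properties.
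\begin{enumerate}
\item $f$ is one-to-one, and the arc cutpoints form a fully invariant set.
\item All $F_n$ and $D_n$ are non-empty and convex.
\item Each non-periodic point is the limit of a sequence of arc
branchpoints. It lies in a weak adding machine $K$ whose coding is
one-to-one and whose sets $T_i^j$ are convex and are complements of
branches.
\item If $X$ is a ray complete generalized dendrite, then $K$ is full. If
$X$ is a finite tree, then some iterate of $f$ is the identity.
\end{enumerate}
\end{thm}

\begin{proof}
Let $f$ be returning and let $x$ be an arc cutpoint. By Lemma~\ref{l:key},
$I=[x,f(x)]$ lies in some $f^k(I)$. By Lemmas~\ref{l:cover}
and~\ref{l:rigid}, $f^{2k}$ is the identity on $I$. So $x$ is periodic.

From now on assume that all arc cutpoints are periodic.

\smallskip
\emph{Proof of (1).} Suppose that $f(a)=f(b)$ with $a\ne b$. The points of
$(a,b)$ are periodic, so $f$ is one-to-one on $(a,b)$. Choose $c\in(a,b)$
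with $f(c)\ne f(a)$. A point of $(f(a),f(c))$ then has preimages in both
$(a,c)$ and $(c,b)$, a contradiction. Hence $f$ is one-to-one, and
therefore
\begin{equation}\label{e:arcs}
\text{every iterate $g$ maps $[a,b]$ homeomorphically onto $[g(a),g(b)]$.}
\end{equation}
In particular, arc cutpoints map to arc cutpoints. If $f(x)$ is an arc
cutpoint of period $m$, then by injectivity $x=f^{m-1}(f(x))$, so $x$ is an
arc cutpoint too.

\smallskip
\emph{Proof that $f$ is returning.} Let $U$ be a branch at $c$ and let
$x\in U$. Choose $u<v$ in $(x,c)$ and $N$ with $u,v\in F_N$. For any
$k\ge1$ the arc $f^{Nk}([x,u])$ contains $u$ and, by injectivity, misses
$v$. As $v\in[u,c]$, it misses $c$, and so it lies in $U$. Thus
\begin{equation}\label{e:regular}
f^{Nk}(x)\in U\quad\text{for all }k\ge1,
\end{equation}
which shows that $f$ is returning.

\smallskip
\emph{Proof of (2).} If $a,b\in F_n$, then Lemmas~\ref{l:inverse}
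and~\ref{l:rigid} give $[a,b]\subset F_n$. The union of the arcs joining
the points of a periodic orbit is a finite tree or a point, and by
\eqref{e:arcs} $f$ maps it continuously into itself. Every continuous
self-map of a finite tree has a fixed point \cite[Theorem 10.31]{nad92}, so
there is a point $p\in F_1$. Each $D_n$ is a union of convex sets
containing $p$, and hence is convex.

\smallskip
\emph{Proof of (3).} For $c\ne p$ put $S(c)=\{y:c\in[p,y]\}$. This is the
complement of the branch at $c$ containing $p$. It consists of $c$ and the
other branches at $c$, so it is convex. By \eqref{e:arcs},
$f(S(c))\subset S(f(c))$. Distinct points $d,d'$ of one periodic orbit have
disjoint sets $S(d),S(d')$. Indeed, otherwise they lie on one arc $[p,y]$,
say with $d'\in[p,d)$. An iterate taking $d$ to $d'$ then maps $[p,d]$ into
$[p,d)$, which is impossible as $d$ is periodic.

Let $e$ be non-periodic. Choose points $c_0<c_1<\cdots$ in $(p,e)$
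converging to $e$, and let $m_i$ be the period of $c_i$. By (2),
$c_i\in[p,c_{i+1}]\subset F_{m_{i+1}}$, so $m_i\mid m_{i+1}$. If the $m_i$
were bounded, one iterate would fix all the $c_i$ and hence, by
\eqref{e:arcs}, would fix $e$. So, passing to a subsequence, we may assume
that $m_0<m_1<\cdots$. By \eqref{e:arcs} and the previous paragraph, the
sets
\[
T_i^j=S(f^j(c_i))
\]
define a weak adding machine $K$ containing $e$. As $\tau$ has no periodic
points, neither has $K$, and so $K$ contains no arc. The fibers
$\bigcap_iT_i^{j_i}$ of $\psi$ are convex subsets of $K$. Hence $\psi$ is
one-to-one.

The points $e$ and $e_i=f^{m_i}(e)$ are distinct and lie in $S(c_i)$.
Neither is an arc cutpoint, since neither is periodic. Therefore
$[p,e]\cap[p,e_i]=[p,b_i]$ with $b_i\in[c_i,e)$ and $b_i\ne e_i$. The
points $p,e,e_i$ lie in three different branches at $b_i$, and $b_i\to e$.

\smallskip
\emph{Proof of (4).} Let $X$ be a ray complete generalized dendrite and let
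$(j_i)\in H$. Put $d_i=f^{j_i}(c_i)$. Then
$d_i=f^{j_{i+1}}(c_i)\in(p,d_{i+1})$. So $R=\bigcup_i[p,d_i]$ is the image
of a continuous injection $r:[0,\infty)\to X$. This is an embedding,
because for $t>0$ the sets $r([0,t))$ and $r((t,\infty))$ are intersections
of $R$ with branches at $r(t)$, which are open. Each closed set
$S(d_i)=T_i^{j_i}$ contains a tail of $r$, and hence contains
$y=\lim_{t\to\infty}r(t)$. Thus $y\in K$ and $\psi(y)=(j_i)$.

A finite tree has finitely many branchpoints, so by (3) all its points are
periodic. Some $F_N$ contains its finitely many endpoints, and then $F_N=X$
by (2).
\end{proof}

It remains to pass from recurrence to Definition~\ref{d:return}. The next
lemma follows from the theorem of Gottschalk, Erd\H{o}s and Stone
\cite{got44, es45} that a continuous map and its iterates have the same
recurrent points. We include a standard argument.

\begin{lem}\label{l:powers}
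A continuous pointwise-recurrent map of a generalized dendrite is
returning.
\end{lem}

\begin{proof}
Let $U_0$ be a branch and $x\in U_0$. Inductively choose $n_i\ge1$ with
$f^{n_i}(x)\in U_{i-1}$, and let $U_i=U_{i-1}\cap f^{-n_i}(U_{i-1})$, an
open neighborhood of $x$. Then $f^{n_i+\dots+n_j}(x)\in U_0$ whenever
$i\le j$. By the pigeonhole principle, any given $n$ divides one of these
sums.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $f$ is pointwise-recurrent, then all cutpoints are periodic by
Lemma~\ref{l:powers} and Theorem~\ref{t:general}. Now assume that all
cutpoints are periodic. By \eqref{e:regular}, each point returns to any
finite intersection of branches containing it. This proves the converse.

Theorem~\ref{t:general} gives (1)--(4) except for three topological claims.
First, $F_n$ and $D_n$ are closed because $f$ is continuous and $X$ is
Hausdorff. Second, for each $i$ the finitely many disjoint sets
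$K\cap T_i^j$ are closed in $K$ and cover it. So they are open in $K$, and
$\psi$ is continuous.

Third, we must show that $\psi^{-1}$ is continuous when $X$ has the branch
topology. Let $y\in K$ lie in a branch $U$ at $c$, and let $\psi(y)=(j_i)$.
Since $\bigcap_iT_i^{j_i}=\{y\}$, some $T_i^{j_i}$ misses $c$. Being
convex, it lies in $U$. Hence $\psi^{-1}$ maps into $U$ every point of
$\psi(K)$ whose $i$-th coordinate is $j_i$, as required. The case of
compact $X$ follows from Lemma~\ref{l:compact}.
\end{proof}

\begin{thebibliography}{YWS22}

\bibitem[AR08]{ar08} Ll. Alsed\`a, S. Ruette, \emph{Rotation sets for graph
maps of degree 1}, Ann. Inst. Fourier \textbf{58} (2008), 1233--1294.

\bibitem[Blo15]{blo15} A. M. Blokh, \emph{Pointwise-recurrent maps on
uniquely arcwise connected locally arcwise connected spaces}, Proc. Amer.
Math. Soc. \textbf{143} (2015), 3985--4000. Statements are numbered as in
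arXiv:1503.00347.

\bibitem[CH80]{ch80} E. M. Coven, G. A. Hedlund,
\emph{$\overline P=\overline R$ for maps of the interval}, Proc. Amer.
Math. Soc. \textbf{79} (1980), 316--318.

\bibitem[EM01]{em01} L. S. Efremova, E. N. Makhrova, \emph{The dynamics of
monotone maps of dendrites}, Sb. Math. \textbf{192} (2001), 807--821.

\bibitem[ES45]{es45} P. Erd\H{o}s, A. H. Stone, \emph{Some remarks on
almost periodic transformations}, Bull. Amer. Math. Soc. \textbf{51}
(1945), 126--130.

\bibitem[Got44]{got44} W. H. Gottschalk, \emph{Powers of homeomorphisms
with almost periodic properties}, Bull. Amer. Math. Soc. \textbf{50}
(1944), 222--227.

\bibitem[HY88]{hy88} J. G. Hocking, G. S. Young, \emph{Topology}, Dover
(1988).

\bibitem[Mai05]{mai05} J.-H. Mai, \emph{Pointwise-recurrent graph maps},
Ergodic Theory Dynam. Systems \textbf{25} (2005), 629--637.

\bibitem[MS09]{ms09} J.-H. Mai, E.-H. Shi, \emph{$\overline R=\overline P$
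for maps of dendrites $X$ with $\mathrm{Card}(\mathrm{End}(X))<c$},
Internat. J. Bifur. Chaos \textbf{19} (2009), 1391--1396.

\bibitem[Nad92]{nad92} S. B. Nadler, Jr., \emph{Continuum theory: An
introduction}, Marcel Dekker (1992).

\bibitem[Nag13]{nag13} I. Naghmouchi, \emph{Pointwise-recurrent dendrite
maps}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 1115--1123.

\bibitem[Sha64]{sha64} A. N. Sharkovsky, \emph{Non-wandering points and the
center of a continuous map of the line into itself} (in Ukrainian), Dop.
Acad. Nauk Ukr. RSR (1964), 865--868.

\bibitem[Tar55]{tar55} A. Tarski, \emph{A lattice-theoretical fixpoint
theorem and its applications}, Pacific J. Math. \textbf{5} (1955),
285--309.

\bibitem[YWS22]{yws22} Z. Yu, S. Wang, E. Shi, \emph{The structures of
pointwise recurrent quasi-graph maps}, arXiv:2211.07905 (2022).

\end{thebibliography}

\end{document}
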